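\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
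\newtheorem{remark}[theorem]{Remark}

\title[Large $p$-torsion in Tate--Shafarevich groups of genus 2 Jacobians]{Arbitrarily large $p$-torsion in the Tate--Shafarevich groups of genus $2$ Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p=5,7,11,19,31$ we show that the $p$-torsion in the Tate--Shafarevich groups of absolutely simple genus $2$ Jacobians over $\Q$ is unbounded. We prove the same for absolutely simple abelian surfaces when $p=13,17,23$, and we construct an element of order $29$. The cases $p=11,19,31$ rest on showing that rational points are Zariski dense on the Hilbert modular surface for $\Q(\sqrt5)$ whose level is a prime above $p$.
\end{abstract}

\maketitle

\section{Introduction}

For an abelian variety $A/\Q$ we write
\[
\Sha(A/\Q)=\ker\Big(H^1(\Q,A)\to\prod_v H^1(\Q_v,A)\Big)
\]
for its Tate--Shafarevich group. Its non-zero elements are the classes of $A$-torsors which violate the Hasse principle. We call $A$ absolutely simple if it is simple over $\Qbar$, and we put $\OO=\Z[\frac{1+\sqrt5}{2}]$. Our main result is the following.

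\begin{theorem}\label{thm:jac}
Let $p\in\{5,7,11,19,31\}$ and let $r\ge1$. There are infinitely many genus $2$ curves over $\Q$ whose Jacobians $J$ are absolutely simple, are pairwise non-isogenous over $\Qbar$, and satisfy
\[
(\Z/p\Z)^r\subset\Sha(J/\Q).
\]
If $p=5$ or $7$ we may require that $\End_{\Qbar}(J)=\Z$. If $p=11$, $19$ or $31$ we may require that $J$ has real multiplication by $\OO$ and that $J(\Q)$ and $\Sha(J/\Q)$ are finite.
\end{theorem}

It is expected that, for each prime $p$ and each $g\geq1$, some absolutely simple abelian variety $A/\Q$ of dimension $g$ has $\Sha(A/\Q)[p]\ne0$ (cf.\ \cite[Conjecture~1.1]{BKLS}). Shnidman--Weiss \cite{SW} and Flynn--Shnidman \cite{FS} treat every $p$, the latter with unbounded $p$-torsion, but in dimensions which grow with $p$.

In dimension $2$, unboundedness was proved for $p=2$ by Flynn \cite{Fly18} and for $p=3$ by Bruin, Flynn and Shnidman \cite{BFS}. Jacobians with non-trivial $3$- and $5$-torsion in $\Sha$ were found by descent in \cite{BFT,Fly15}. Using visibility, Frengley \cite[Theorem~1]{Fre} gave a finite list of absolutely simple Jacobians with $(\Z/7\Z)^2\subset\Sha$. Frengley and Laird \cite{FL} then gave examples with $(\Z/p\Z)^2\subset\Sha$ for $p=5,7,11,13$. We know of no earlier unboundedness result for absolutely simple abelian surfaces over $\Q$ with $p\ge5$.

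We use isogenies in place of visibility. Suitable primes of bad reduction force the Selmer group of an isogeny of degree $p$ to be large, and a quadratic twist of small rank then has large $\Sha[p]$. Matsuno \cite{Mat} used this strategy for elliptic curves, and it was developed further in \cite{BKLS,SW}. The criterion of \cite{SW} already yields elements of order $p$ from individual modular surfaces, such as $J_0(23)$ with $p=11$. For unboundedness one needs absolutely simple surfaces with a $p$-isogeny and arbitrarily many suitable primes. Our main task is to construct these.

If we do not insist on a principal polarisation, we can treat all the primes in between.

\begin{theorem}\label{thm:surf}
Let $p$ be a prime with $5\le p\le31$. There is an absolutely simple abelian surface $A/\Q$ with $\Sha(A/\Q)[p]\neq0$. If $p\ne29$ then, for every $r\geq1$, there are infinitely many such surfaces, pairwise non-isogenous over $\Qbar$, with $(\Z/p\Z)^r\subset\Sha(A/\Q)$.
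\end{theorem}

Thus the expectation above holds for $g=2$ and all $p\le31$. For $p=11,19,31$ we do not write down any curves. We instead prove the following.

\begin{theorem}\label{thm:hms}
Let $\pp\subset\OO$ be a prime of norm $p\in\{11,19,31\}$, and let $Y/\Q$ be the Hilbert modular surface of level $\Gamma_0(\pp)$. Then $Y$ is unirational over $\Q$ if $p=11$, and is birational to an elliptic surface of Kodaira dimension $1$ otherwise. In each case $Y(\Q)$ is Zariski dense.
\end{theorem}

Along the way we obtain infinitely many geometrically distinct, absolutely simple genus $2$ Jacobians over $\Q$ with a rational subgroup of order $31$. See \cite{BNSS} for an individual example.

\begin{remark}
We fall short of the statement for all $p$, since the method needs a rational $p$-isogeny. For $p=13,17,23,29$ our surfaces are only shown to be isogenous to Jacobians. Unlike \cite{Fre,FL}, we do not bound conductors.
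\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:selmer} gives lower bounds for Selmer groups and upper bounds for ranks of quadratic twists. Section~\ref{sec:explicit} treats $p=5,7,13,17,23,29$ by explicit equations. In Section~\ref{sec:hms} we study the surfaces $Y$ and prove Theorem~\ref{thm:hms}. Theorems~\ref{thm:jac} and~\ref{thm:surf} are deduced in Section~\ref{sec:proofs}.

\section{Isogenies of degree $p$ and their twists}\label{sec:selmer}

A superscript $d$ denotes the quadratic twist by $d$. We say that $d,d_0\in\Q^\times$ \emph{agree} at a place $v$ if $d/d_0$ is a square in $\Q_v$.

\subsection{Lower bounds for Selmer groups}
Let $p$ be an odd prime, let $A/\Q$ be an abelian variety, and let $H\subset A$ be a Galois stable subgroup of order $p$. Write $\phi\colon A\to B=A/H$ for the quotient map, and put
\[
c_v(\phi)=\frac{\#\big(B(\Q_v)/\phi A(\Q_v)\big)}{\#H(\Q_v)}.
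\]
We always have $c_v(\phi)\ge1/p$, and $c_v(\phi)\ge1$ if $H(\Q_v)=0$.

\begin{defn}
A prime $\ell$ is \emph{favourable} for $(A,H)$ if $c_\ell(\phi^\delta)\ge p$ for some $\delta\in\Q_\ell^\times$.
\end{defn}

The next statement is a variant of the bound in \cite[Section~2]{SW}.

\begin{prop}\label{prop:selmer}
Suppose that $(A,H)$ has $n$ favourable primes. There exist $d_0\in\Q^\times$ and a finite set of places $\Sigma$ such that
\[
\rank A^d(\Q)+\dim_{\F_p}\Sha(A^d/\Q)[p]\ge n
\]
for all but finitely many squarefree $d$ which agree with $d_0$ on $\Sigma$. If agreement is dropped at one place, the same holds with $n-2$ in place of $n$.
\end{prop}

\begin{proof}
Let $\Sigma$ contain $2$, $p$, $\infty$, the bad primes and the $n$ favourable primes. Choose $d_0$ so that $c_\ell(\phi^{d_0})\ge p$ at those $n$ primes and $H^{d_0}(\Q_v)=0$ at the other $v\in\Sigma$. The latter condition excludes at most one square class at $v$, so this is possible.

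If $v\notin\Sigma$, then either $A^d$ has good reduction and $c_v(\phi^d)=1$, or inertia acts non-trivially on $H^d$ and $c_v(\phi^d)\ge1$. So $\prod_vc_v(\phi^d)$ is at least $p^n$, respectively $p^{n-2}$.

For all but finitely many $d$, none of $H^d$, its Cartier dual and $B^d[p]$ has a non-zero rational point. The Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW} then reads
\[
\#\Sel(\phi^d)=\#\Sel(\widehat{\phi}^d)\prod_vc_v(\phi^d),
\]
and $B^d(\Q)/\phi^dA^d(\Q)$ has dimension at most $\rank A^d(\Q)$. We conclude by the exact sequence
\[
0\to B^d(\Q)/\phi^dA^d(\Q)\to\Sel(\phi^d)\to\Sha(A^d/\Q)[\phi^d]\to0.\qedhere
\]
\end{proof}

We have two ways to recognise favourable primes.

\begin{lemma}\label{lem:torus}
Let $\ell\ne p$, let $\delta\in\Q_\ell^\times$, and let $T/\Q_\ell$ be a split torus. Suppose that a Galois equivariant homomorphism $T(\Qbar_\ell)\to A^\delta(\Qbar_\ell)$ maps some subgroup of order $p$ onto $H^\delta$. Then $\ell$ is favourable for $(A,H)$.
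\end{lemma}

\begin{proof}
We have $H^\delta\cong\mu_p$, and $H^1(\Q_\ell,H^\delta)\to H^1(\Q_\ell,A^\delta)$ factors through $H^1(\Q_\ell,T)=0$. Hence $c_\ell(\phi^\delta)=\#(\Q_\ell^\times/\Q_\ell^{\times p})/\#\mu_p(\Q_\ell)=p$.
\end{proof}

\begin{lemma}\label{lem:function}
Let $p\ge7$ and let $J$ be the Jacobian of a genus $2$ curve $C/\Q$. Let $D$ be a rational divisor whose class has order $p$, and let $h\in\Q(C)$ have divisor $pD$. Let $\phi\colon A\to J$ be dual to $J\to J/\langle D\rangle$, with kernel $H\cong\mu_p$. Put $\eta=h(P)/h(Q)$, where $P,Q\in C(\Q)$ lie outside the support of $D$.
\begin{enumerate}
\item If $\ell\not\equiv1\pmod p$ and $\eta\notin\Q_\ell^{\times p}$, then $\ell$ is favourable for $(A,H)$.
\item If $\ell\ne p$ and $p\nmid v_\ell(\eta)$, then $A$ does not have potentially good reduction at $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connecting map $J(\Q_\ell)\to H^1(\Q_\ell,\mu_p)=\Q_\ell^\times/\Q_\ell^{\times p}$ is given by evaluating $h$ on divisors \cite[Section~2]{Sch}. Its image therefore contains $\eta$. This proves (1), since there $\mu_p(\Q_\ell)$ is trivial.

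A surface with potentially good reduction attains good reduction over an extension of $\Q_\ell^{\mathrm{ur}}$ whose degree has no prime factor greater than $5$ \cite[\S2]{ST}. If $\ell\neq p$ then $\phi$ is surjective on points over that field, so $\eta$ is a $p$th power there. This forces $p\mid v_\ell(\eta)$.
\end{proof}

\subsection{Twists of small rank}
The first lemma uses the method of Mazur and Rubin \cite{MR}, as extended to hyperelliptic curves by Yu \cite{Yu}.

\begin{lemma}\label{lem:quintic}
Let $f\in\Q[x]$ be a quintic whose Galois group contains $A_5$, and let $J$ be the Jacobian of $y^2=f(x)$. For any $d_0$ and any finite $\Sigma$, infinitely many squarefree $d$ agree with $d_0$ on $\Sigma$ and satisfy $\rank J^d(\Q)\le1$.
\end{lemma}

\begin{proof}
Since $\Sigma$ and $d_0$ are arbitrary, it suffices to find one $d$. We may assume that $d_0=1$ and that $\Sigma$ contains $2$, $\infty$ and the bad primes. Suppose that $\Sel_2(J)$ contains independent classes $c_1,c_2$. By induction it is enough to find a prime $q$ which is a square at each place of $\Sigma$ and has $\dim\Sel_2(J^q)<\dim\Sel_2(J)$.

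The module $V=J[2]$ is the $4$-dimensional summand of the permutation module $\F_2^5$. It is absolutely irreducible under $A_5$. Also $H^1(A_5,V)=0$, since $H^1(A_5,\F_2^5)=H^1(A_4,\F_2)=0$.

Let $m$ be $8$ times the product of the primes in $\Sigma$, and let $M=\Q(V,\mu_m)$. The commutator subgroup of $\Gal(M/\Q)$ is $A_5$, so $H^1(\Gal(M/\Q),V)=0$. Thus $c_1,c_2$ restrict to independent equivariant homomorphisms $G_M\to V$. By Schur's lemma, $(c_1,c_2)\colon G_M\to V^2$ is surjective.

If $\sigma$ is a $3$-cycle then $V/(\sigma-1)V$ has dimension $2$. So there is $\gamma\in G_\Q$ which fixes $\mu_m$ and acts on $V$ as $\sigma$, such that $c_1(\gamma),c_2(\gamma)$ form a basis of $V/(\sigma-1)V$. By Chebotarev's theorem there is a prime $q\equiv1\pmod m$ at which $c_1,c_2$ restrict to a basis of $H^1_{\mathrm{ur}}(\Q_q,V)$.

Identify $J^q[2]$ with $V$. The local conditions for $J$ and $J^q$ coincide away from $q$. By global reciprocity, any $c\in\Sel_2(J^q)$ is orthogonal at $q$ to $c_1$ and $c_2$, and is therefore unramified at $q$.

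On the other hand, some element $\tau$ of inertia at $q$ acts on $J^q[2^\infty]$ as $-1$. Hence each class in $J^q(\Q_q)/2J^q(\Q_q)$ is represented by a $2$-torsion point $P$, and the Kummer cocycle of $P$ takes the value $P$ at $\tau$. So the only unramified class in the local condition at $q$ is zero. It follows that $\Sel_2(J^q)$ lies in the kernel of the surjection $\Sel_2(J)\to H^1_{\mathrm{ur}}(\Q_q,V)$.
\end{proof}

Throughout, real multiplication is understood to be defined over $\Q$ and fixed by the Rosati involution.

\begin{lemma}\label{lem:rm}
Let $J/\Q$ be an absolutely simple genus $2$ Jacobian with real multiplication by $\OO$ and potentially toric reduction at $\ell_0$. For any $d_0$ and any finite $\Sigma$, infinitely many squarefree $d$ agree with $d_0$ on $\Sigma\smallsetminus\{\ell_0\}$ and have $J^d(\Q)$ and $\Sha(J^d/\Q)$ finite.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ contains $\infty$ and the bad primes. By \cite{Rib,KW}, $J$ is attached to a weight $2$ newform with trivial character. Let $\pi$ be its automorphic representation.

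The root number of $\pi\otimes\chi_d$ is the product of the signs $\varepsilon(\frac12,\pi_v\otimes\chi_{d,v})\chi_{d,v}(-1)$, and these equal $1$ for $v\notin\Sigma$. The representation $\pi_{\ell_0}$ is a quadratic twist of the Steinberg representation. The Steinberg representation and its unramified quadratic twist have opposite root numbers. So after changing $d_0$ at $\ell_0$, and nowhere else in $\Sigma$, we may assume that $\pi\otimes\chi_{d_0}$ has root number $+1$.

Under this condition, \cite[Theorem~B]{FH} gives infinitely many $d$ agreeing with $d_0$ on $\Sigma$ with $L(\frac12,\pi\otimes\chi_d)\ne0$. For these $d$ the groups $J^d(\Q)$ and $\Sha(J^d/\Q)$ are finite, by the theorem of Kolyvagin and Logach\"ev \cite{KL}.
\end{proof}

\section{Explicit families of genus $2$ curves}\label{sec:explicit}

\begin{prop}\label{prop:explicit}
Let $p\in\{5,7,13,17,23\}$ and $n\ge1$, or let $p=29$ and $n=2$. There exist a quintic $f\in\Q[x]$ whose Galois group contains $A_5$, a surface $A$ isogenous over $\Q$ to the Jacobian $J$ of $y^2=f(x)$, and a rational subgroup $H\subset A$ of order $p$, such that $(A,H)$ has $n$ favourable primes. If $p\ne29$ then $A$ has potentially good reduction at none of these primes. If $p\le7$ then $A=J$.
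\end{prop}

The polynomials $f$ are defined below. For $p\neq29$ they depend on parameters in an affine space. Table~\ref{tab:galois} shows that the generic Galois group has order divisible by $15$, so it contains $A_5$. By Hilbert irreducibility this persists outside a thin set of parameters. The complement of a thin set in $\Q^m$ is dense in any finite product $\prod_\ell\Q_\ell^m$ \cite[\S3.5]{Ser2}, so we are free to impose congruence conditions.

\begin{table}[ht]
\centering
\begin{tabular}{cccl}
$p$&parameter&$q$&irreducible factors of $f$ modulo $q$\\\hline
$5$&$a=x^2-1$&$3$&$x^5+2x^4+2x^2+2$\\
&$a=x-1$&$3$&$(x^2+1)(x^3+2x+2)$\\
$7$&$a=(7x-5)/2-(x-1)^2$&$3$&$x^5+2x^4+2x+2$\\
&$a=(7x-5)/2$&$3$&$(x^2+1)(x^3+2x^2+2x+2)$\\
$13$&$t=1$&$3$&$x^5+x^4+x^3+x^2+2x+1$\\
&$t=3$&$11$&$(x+3)(x+4)(x^3+6x^2+9)$\\
$17$&$t=2$&$3$&$x^5+x^3+x^2+2$\\
&$t=3$&$5$&$(x^2+4x+1)(x^3+3x^2+4x+1)$\\
$23$&$t=2$&$5$&$x^5+3x^4+4x^2+1$\\
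&$t=3$&$7$&$(x^2+6x+4)(x^3+2x^2+1)$\\
$29$&&$3$&$x^5+2x^4+x^3+x^2+x+1$\\
&&$7$&$(x^2+6x+4)(x^3+6x^2+5x+5)$
\end{tabular}
\medskip
\caption{Factorisations of specialisations of $f$, up to a unit.}\label{tab:galois}
\end{table}

\subsection{When $p=5$ or $7$}
For $p=5$ let $b=1$ and let $a$ be a polynomial of degree at most $2$. For $p=7$ let $b=x-1$ and let $a$ have degree at most $3$, with $a(1)=1$ and $a'(1)=7/2$. Put
\[
f=(a^2-x^p)/b^2 .
\]
For general $a$ the function $a-by$ has divisor $p(P-\infty)$, where $P=(0,a(0)/b(0))$. Let $H\subset J$ be generated by the class of $P-\infty$.

Let $\ell\equiv1\pmod p$ be prime, let $\zeta\in\F_\ell^\times$ have order $p$, and put $\gamma=(\zeta+\zeta^{-1})/2$. Writing $x=\gamma^2-z^2$, define $\bar a,\bar e\in\F_\ell[x]$ by $(\gamma+z)^p=\bar a(x)+z\bar e(x)$. Then
\[
\bar a^2-x^p=(\gamma^2-x)\,\bar e^{\,2}=(\gamma^2-x)\prod_{k=1}^{(p-1)/2}(x-x_k)^2,\qquad x_k=\frac{4\gamma^2}{(\zeta^k+\zeta^{-k})^2}.
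\]
The $x_k$ are distinct and non-zero, $x_1=1$, and each $\gamma^2-x_k$ is a non-zero square in $\F_\ell$. After a change of sign we have $\bar a(1)=1$, and differentiating gives $\bar a'(1)=p/2$. So we may require that $a\equiv\bar a\pmod\ell$.

The curve $y^2=f(x)$ then reduces to an irreducible rational curve with two split nodes, and $P$ and $\infty$ reduce to smooth points. Hence $J$ has split toric reduction, and $H$ lies in the identity component of the N\'eron model \cite[Chapter~9]{BLR}. In the rigid uniformisation $T\to J$, this says that $H$ is contained in the image of $T[p]$. So $\ell$ is favourable by Lemma~\ref{lem:torus}. Imposing this at $n$ primes proves the proposition for $p=5,7$.

\subsection{When $p=13$, $17$ or $23$}
Families with rational torsion of these orders are due to Lepr\'evost \cite{Lep91} and Ogawa \cite{Oga}, following work of Flynn \cite{Fly90}. We use their method of polynomial identities, and we compute the invariant $\eta$ of Lemma~\ref{lem:function}.

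In each case we give $f,a_1,a_2,b\in\Q(t)[x]$, with $b=1$ unless stated otherwise. Let $\iota$ be the hyperelliptic involution. For $j=0,1$ put $P_j=(j,a_1(j))$ and $D_j=P_j-\iota P_j$. Set
\[
u_1=\frac{y-a_1}{y+a_1},\qquad u_2=\frac{by-a_2}{by+a_2}.
\]
These functions are inverted by $\iota$, so they take the values $\pm1$ at $\infty$. Their divisors, and their leading terms at $P_1$, are read off from
\[
\frac{by-a}{by+a}=\frac{b^2f-a^2}{(by+a)^2}=\frac{(by-a)^2}{b^2f-a^2}.
\]

\emph{The case $p=13$.} Take $a_1=x^2-t(x-1)^2$, $a_2=x^2+t(x-1)^2$ and
\[
f=a_1^2+4tx^3(x-1)^2=a_2^2+4tx^2(x-1)^3 .
\]
Then $\dv u_1=3D_0+2D_1$ and $\dv u_2=-2D_0+3D_1$. The leading terms at $P_1$ are $t(x-1)^2$ and $t(x-1)^3$. So $h=u_1^3u_2^{-2}$ has divisor $13D_0$, and $h(P_1)=t$.

\emph{The case $p=17$.} Take
\begin{gather*}
a_1=(t^3-3t^2+2t+1)x^2+(t^2-t-2)x+1,\qquad a_2=-a_1-2(x-1)^2(tx-1),\\
f=a_1^2+4t(t-1)^3x^3(x-1)^2=a_2^2-4t^2x(x-1)^5 .
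\end{gather*}
Here $a_1(0)=a_2(0)=1$ and $a_1(1)=-a_2(1)=t(t-1)^2$. So $\dv u_1=3D_0+2D_1$ and $\dv u_2=D_0-5D_1$. The leading terms at $P_1$ are $(x-1)^2/(t^2-t)$ and $-(t-1)^4(x-1)^{-5}$. Thus $h=u_1^5u_2^2$ has divisor $17D_0$, and $h(P_1)=(t-1)^3/t^5$.

\emph{The case $p=23$.} Put
\[
s=\frac{t^2}{t^2-1},\qquad\rho=\frac{t^5-1}{t^5-t^3},\qquad\lambda=-\frac{t^3(t^2-1)(t^5-1)}{(t^3-1)^4},\qquad b=x-\rho .
\]
These satisfy $(s-\rho)^2s^3=(s-1)^5$ and $\lambda(\rho-1)^4=-\rho(\rho-s)^2$. Hence the right-hand sides of
\[
a_2-ba_1=x(x-1)(x-s),\qquad a_2+ba_1=\lambda\,\frac{b^2x^3-(x-1)^5}{x-s}
\]
are polynomials of degree at most $3$ which agree at $x=\rho$. These equations therefore define polynomials $a_1,a_2$ with $\deg a_1\le2$. Setting $f=a_1^2+\lambda x^4(x-1)$, we find that
\[
b^2f=a_2^2+\lambda x(x-1)^6 .
\]
So $\dv u_1=4D_0+D_1$ and $\dv u_2=D_0+6D_1$, and $h=u_1^6u_2^{-1}$ has divisor $23D_0$. Since $2a_1(1)=\lambda(1-\rho)/(1-s)$, we have
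\[
h(P_1)=\frac{(1-s)^{10}}{\lambda^5(1-\rho)^8}=-\frac{t^9(t^3-1)^{12}}{(t^2-1)^7(t^5-1)^5}.
\]

In all three cases, choose $n$ primes $\ell\not\equiv0,1\pmod p$ and require that $v_\ell(t)=1$ at each. Then $\eta=h(P_1)/h(\infty)$ has valuation $1$, $-5$ or $9$ respectively. Lemma~\ref{lem:function} now gives the proposition.

\subsection{When $p=29$}
We use a quintic model of Lepr\'evost's curve \cite{Lep95}. With $a_1=x^2$, $a_2=(1-2x)(x^2-4x+2)$ and $a_3=9x^2-8x+2$, it is given by
\[
f=a_1^2-4(2x-1)^3(x-1)^2=a_2^2-4x^5(x-1)=a_3^2-8x^3(2x-1)^2 .
\]
Let $P_0=(0,2)$, $P_1=(1,1)$ and $P_2=(\frac12,\frac14)$, and put $D_j=P_j-\iota P_j$. The functions $u_i=(y-a_i)/(y+a_i)$ have divisors $2D_1+3D_2$, $5D_0+D_1$ and $3D_0+2D_2$. So $h=u_1^{-2}u_2^4u_3^3$ has divisor $29D_0$, and $h(P_1)=-1/8$.

This is not a $29$th power in $\Q_2$. Nor is it one in $\Q_{29}$, because $2^{28}\equiv30\pmod{29^2}$. By Lemma~\ref{lem:function} the primes $2$ and $29$ are favourable. This completes the proof of Proposition~\ref{prop:explicit}.

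\section{The Hilbert modular surface of level $\Gamma_0(\pp)$}\label{sec:hms}

Let $F=\Q(\sqrt5)$, let $p\in\{11,19,31\}$, and let $\pp\subset\OO$ be a prime of norm $p$. The narrow class number of $F$ is $1$, so $\pp$ has a totally positive generator $\varpi$. We prove Theorem~\ref{thm:hms} together with the following.

\begin{prop}\label{prop:points}
For every $n\geq1$ there is an absolutely simple principally polarised abelian surface $J/\Q$, with real multiplication by $\OO$ and a rational subgroup $H\subset J[\pp]$ of order $p$, which fails to have potentially good reduction at $n$ or more primes.
\end{prop}

\subsection{The moduli interpretation}
Let $Y/\Q$ be the coarse moduli space of principally polarised abelian surfaces $J$ with real multiplication by $\OO$ and a subgroup $H\subset J[\pp]$ of order $p$. Then $Y(\C)=\Gamma\backslash\mathbb{H}^2$, where $\Gamma=\Gamma_0(\pp)\subset\SL_2(\OO)$. Let $Y^*$ be the Baily--Borel compactification and let $X\to Y^*$ be its minimal resolution. Both are defined over $\Q$. Let $U\subset Y$ be the complement of the elliptic points.

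Over $U$ the only automorphisms of $(J,H)$ are $\pm1$. Since $p\equiv3\pmod4$, the generators of $H$ fall into two orbits under $(\F_p^\times)^2$, and $-1$ exchanges them. Adding the choice of an orbit to the moduli problem removes the automorphisms without changing the coarse space. So there is a family $(\mathcal J,\mathcal H)$ over $U$, defined over $\Q$. Its monodromy group $\Gamma'$ has finite index in $\SL_2(\OO)$.

The forgetful map extends to a morphism from $Y^*$ to the minimal compactification of $\mathcal A_2$, and it sends the cusps to the boundary. That compactification has a projective model over $\Z$ \cite[Chapter~V]{FC}, and reducing to the boundary modulo $\ell$ is an open condition. Hence:
\begin{itemize}
\item[$(*)$] if $x\in U(\Q_\ell)$ is close enough to a $\Q_\ell$-point of $X$ above a cusp, then $\mathcal J_x$ does not have potentially good reduction.
\end{itemize}

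\begin{lemma}\label{lem:simple}
Let $Z\to U$ be a morphism over $\Q$, with $Z$ smooth and geometrically connected. Suppose that the image $N\subset\Gamma'$ of $\pi_1(Z(\C))$ contains a unipotent element $u\ne1$ and is normalised by a subgroup of finite index in $\Gamma'$. Then $\mathcal J_z$ is absolutely simple for all $z\in Z(\Q)$ outside a thin set. If $Z$ is a curve, there are only finitely many exceptions.
\end{lemma}

\begin{proof}
Let $V=F^2\otimes\Q_2$ be the rational Tate module. A subspace which is stable under a subgroup of finite index in $N$ is stable under the logarithm of each conjugate of $u$ by the normaliser of $N$. By Zariski density these logarithms span a non-zero ideal of the simple $\Q$-Lie algebra $\mathfrak{sl}_2(F)$. Since $F\otimes\Q_2$ is a field, the subspace is $0$ or $V$.

Let $\Pi$ be the image of the arithmetic fundamental group of $Z$ acting on $V$, and let $\Pi_z\subset\Pi$ be the Galois image for $\mathcal J_z$. If $\Pi_z$ is open in $\Pi$, then each open subgroup of $\Pi_z$ acts irreducibly, so $\mathcal J_z$ is absolutely simple. We have $\Pi_z=\Pi$ outside a thin set \cite[\S10.6]{Ser1}. For an abelian scheme over a curve, $\Pi_z$ is open for all but finitely many rational $z$, by Cadoret and Tamagawa \cite[Theorem~1.1]{CT}.
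\end{proof}

\subsection{Numerical invariants}
We use the classical theory in \cite{Hir,vdG}; see \cite{Ass} for tables of such invariants. The surface $\SL_2(\OO)\backslash\mathbb H^2$ has orbifold Euler number $2\zeta_F(-1)=1/15$. It has one cusp, which is resolved by a nodal rational curve of self-intersection $-1$. It has two elliptic points of each order $2$, $3$ and $5$. One point of order $3$ is resolved by a $(-3)$-curve, and the other by a chain of two $(-2)$-curves. Each point of order $5$ is resolved by a $(-3)$-curve meeting a $(-2)$-curve.

The stabiliser of a point of order $k$ fixes two points of $\PP^1(\F_p)$ if $p\equiv1\pmod{2k}$, and acts freely otherwise. This determines the elliptic points of $Y$. None has order $2$.

There are two cusps, $\infty$ and $0$. The first has the same stabiliser as in $\SL_2(\OO)$, and the involution $\left(\begin{smallmatrix}0&-1\\\varpi&0\end{smallmatrix}\right)$ exchanges them. So they are resolved by nodal rational curves $S_\infty,S_0$ with $S_i^2=-1$ and $K\cdot S_i=1$, where $K$ is a canonical divisor of $X$. The map to level one has local degrees $1$ and $p$ at the two cusps, so each $S_i$ is defined over $\Q$. Since $K\cdot S_i=1$, its normalisation is $\PP^1_\Q$.

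Let $\Delta$ be the $\Q$-divisor in which $S_0$ and $S_\infty$ have coefficient $1$, each isolated $(-3)$-curve has coefficient $\frac13$, and each chain $(-3,-2)$ has coefficients $(\frac25,\frac15)$. Then $L=K+\Delta$ is the pullback of the ample class on $Y^*$ given by modular forms of weight $2$. It is nef, and
\[
K\cdot L=L^2=\frac{2(p+1)}{15},\qquad K^2=L^2-K\cdot\Delta .
\]
The Euler number $e(X)$ is $(p+1)/15$, plus $1-1/k$ for each elliptic point of order $k$, plus $1$ for each curve in the resolution. Noether's formula gives Table~\ref{tab:inv}. As for every Hilbert modular surface, the irregularity of $X$ is $0$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
$p$&points of order $3$&points of order $5$&$K\cdot\Delta$&$K^2$&$e(X)$&$\chi(\OO_X)$\\\hline
$11$&$0$&$4$&$18/5$&$-2$&$14$&$1$\\
$19$&$2+2$&$0$&$8/3$&$0$&$12$&$1$\\
$31$&$2+2$&$4$&$64/15$&$0$&$24$&$2$
\end{tabular}
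\medskip
\caption{Invariants of $X$.}\label{tab:inv}
\end{table}

\subsection{When $p=11$}

\begin{lemma}\label{lem:unirational}
If $p=11$ then $X$ is unirational over $\Q$.
\end{lemma}

\begin{proof}
We first show that $X_\C$ is rational. Put $S=S_0+S_\infty$ and let $R$ be the reduced sum of the four chains, so that $\lceil L\rceil=K+S+R$. We have $K\cdot(S+R)=6$ and $(S+R)^2=-14$. Kawamata--Viehweg vanishing and Riemann--Roch give
\[
h^0(2K+S+R)=1+\tfrac12(-4+18-14)=1 .
\]
A cusp form $g$ of parallel weight $4$ on $\Gamma$ gives a section $g\,(dz_1\wedge dz_2)^{\otimes2}$ of $2K+S+R$. So these cusp forms span a space of dimension at most $1$.

A non-zero section of $2K$ would be such a form $g=\sum_\nu a_\nu e^{2\pi i\operatorname{Tr}(\nu z)}$ vanishing to order at least $2$ along $S_\infty$. That order is the least trace of a $\nu$ with $a_\nu\ne0$. But $g$ would be an eigenform for all the Hecke operators, so $a_\nu\neq0$ when $\nu$ is a totally positive generator of the inverse different. The generator $\nu=(5+\sqrt5)/10$ has trace $1$. Therefore $h^0(2K)=0$, and $X_\C$ is rational by Castelnuovo's criterion.

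Let $X\to X'$ be a birational morphism to a $\Q$-minimal surface. By \cite{Isk}, $X'$ is a conic bundle or a del Pezzo surface of Picard rank $1$ over $\Q$. The singular curve $S_\infty$ is not contracted. Its image $S'$ is a singular curve with normalisation $\PP^1_\Q$. If $X'$ is a conic bundle then $S'$ is a multisection. Base change to its normalisation then gives a $\Q$-rational surface dominating $X'$.

Suppose that $X'$ is del Pezzo of rank $1$. The space $\Pic(X_{\Qbar})\otimes\Q$ has dimension $12$ and contains five independent invariant classes. These are $L$, $S_0$, $S_\infty$, the sum of the $(-3)$-curves in $R$, and the sum of the $(-2)$-curves in $R$. So the invariants have codimension at most $7$, and the same is true for $X'$. Hence $X'$ has degree at least $2$.

Such a surface is unirational if it has a rational point lying on no exceptional curve and, in degree $2$, not on the ramification curve of the anticanonical map \cite[Theorem~29.4]{Man}, \cite{STV}. These finitely many curves are smooth, so almost every rational point of $S'$ will do.
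\end{proof}

Let $Z\to X$ be a surjective morphism from a smooth projective $\Q$-rational surface. Choose a closed point of $Z$ above $S_\infty$, and $n$ primes which split completely in its residue field. A dense open subset of $Z$ is finite \'etale over an open subset of $U$, so Lemma~\ref{lem:simple} applies to it. By weak approximation outside a thin set, there is $z\in Z(\Q)$ such that $\mathcal J_z$ is absolutely simple and $(*)$ applies at all $n$ primes. This proves Proposition~\ref{prop:points} and Theorem~\ref{thm:hms} for $p=11$.

\subsection{When $p=19$ or $31$}

\begin{lemma}\label{lem:minimal}
If $p=19$ or $31$ then $X_\C$ is minimal of Kodaira dimension $1$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $h^0(-K)+h^0(2K)\ge\chi(\OO_X)+K^2>0$. Since $L$ is nef and $K\cdot L>0$, we have $h^0(-K)=0$. So the Kodaira dimension is non-negative.

Suppose that $E$ is a $(-1)$-curve, and let $\sigma\colon X\to X'$ contract it. Then $K_{X'}^2=1$, so $X'$ is of general type. Every irreducible curve $C\subset X'$ with $K_{X'}\cdot C\le0$ is contracted in the canonical model. These curves are therefore smooth and rational, and their union has normal crossings.

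Each component $C$ of $\Delta$ is distinct from $E$ and has $K\cdot C\le1$. If it meets $E$, then
\[
K_{X'}\cdot\sigma(C)=K\cdot C-E\cdot C\le0 .
\]
It follows that $E$ meets neither of the singular curves $S_0,S_\infty$. Moreover $E\cdot C$ is the multiplicity of $\sigma(C)$ at the point $\sigma(E)$, so $\sum_CE\cdot C\le2$. Thus $\Delta\cdot E\le\frac45$. This contradicts $\Delta\cdot E=L\cdot E+1\ge1$.

So $X_\C$ is minimal. We have $K^2=0$, and $K$ is not numerically trivial since $K\cdot L>0$. The lemma follows from the classification of surfaces.
\end{proof}

The Iitaka fibration $\pi$ of $X$ is a genus one fibration defined over $\Q$. Since $K\cdot S_\infty>0$, the curve $S_\infty$ dominates the base, which is therefore $\PP^1_\Q$. Let $\Phi$ be the class of a fibre and put $k=\Phi\cdot S_\infty$.

\begin{lemma}\label{lem:degree}
We have $k\le3$.
\end{lemma}

\begin{proof}
Let $m_i$ be the multiplicities of the multiple fibres. Intersecting the canonical bundle formula with $S_\infty$ gives
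\[
\frac1k=\chi(\OO_X)-2+\sum_i\Big(1-\frac1{m_i}\Big).
\]
If $p=31$ the right-hand side is a non-empty sum of terms at least $\frac12$, so $k\le2$. If $p=19$ there are at least two multiple fibres, and $k\le2$ if there are three or more.

Suppose that $p=19$ and that there are exactly two. Then $\pi_1(X(\C))$ is cyclic of order $\gcd(m_1,m_2)$ \cite[\S II.2]{FM}. Reducing the lower right entry modulo $\pp$ gives a surjection $\Gamma/\{\pm1\}\to\F_{19}^\times/\mu_6\cong\Z/3\Z$. It kills the unipotent elements. It also kills the elliptic elements, whose orders divide $6$. So it kills the loops around all the curves in the resolution, and defines a quotient of $\pi_1(X(\C))$. Hence $3$ divides $m_1$ and $m_2$, and $1/k\ge1/3$.
\end{proof}

We now produce points from the multisection $S_\infty$, in the manner of Bogomolov and Tschinkel \cite{BT}. The node supplies the point of infinite order.

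\begin{lemma}\label{lem:rank}
For all but finitely many $O\in S_\infty(\Q)$, the fibre of $\pi$ through $O$ is an elliptic curve of positive rank over $\Q$.
\end{lemma}

\begin{proof}
Let $x$ be the node of $S_\infty$. The fibre through $x$ meets $S_\infty$ there with multiplicity at most $3$. So that fibre has multiplicity one at $x$, which means that $\pi$ is smooth at $x$. Moreover one branch of $S_\infty$ at $x$ is transverse to the fibre.

Over a small disc, take this branch as the zero section. The smooth locus of $\pi$ is then a family of complex Lie groups. For each $m\geq1$, multiplication by $m$ is a local isomorphism at $x$, so the only $m$-torsion points near $x$ lie on the zero section. Hence the other branch is not torsion.

Let $Q_1,\dots,Q_k$ be the points of $S_\infty$ on the geometric generic fibre. We have shown that some $Q_i-Q_j$ has infinite order. The classes $\xi_i=Q_1+\dots+Q_k-kQ_i$ are Galois conjugate, and $\xi_j-\xi_i=k(Q_i-Q_j)$. So $\xi_1$ has infinite order.

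The class $\xi_1$ is defined over $\Q(S_\infty)$. For each $m$, only finitely many of its specialisations are killed by $m$. By Mazur's theorem a rational torsion point has order at most $12$, and the lemma follows.
\end{proof}

Since $S_\infty(\Q)$ is infinite, Lemmas~\ref{lem:minimal} and~\ref{lem:rank} complete the proof of Theorem~\ref{thm:hms}.

\begin{proof}[Proof of Proposition~\ref{prop:points} for $p=19,31$]
Choose a dense open $W\subset\PP^1$ over which $\pi|_U$ is a topological fibre bundle and the fibres of $\pi$ meet $S_\infty$ transversally. Let $E$ be a fibre over $W$ as in Lemma~\ref{lem:rank}, with origin $O\in S_\infty(\Q)$.

The image of $\pi_1(E\cap U)$ is normal in $\pi_1(\pi^{-1}(W)\cap U)$, and the latter group surjects onto $\Gamma'$. A loop about $O$ maps, up to sign, to a non-trivial unipotent element. By Lemma~\ref{lem:simple}, $\mathcal J_x$ is defined and absolutely simple for all but finitely many $x\in E(\Q)$.

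Now take any $n$ primes $\ell$. Each neighbourhood of $O$ in $E(\Q_\ell)$ contains a subgroup of finite index. So $(*)$ applies at all $n$ primes for infinitely many $x\in E(\Q)$.
\end{proof}

\begin{remark}
For every other prime which splits in $F$, the same calculation gives $K^2>0$, and $X$ is of general type. So this argument gives no further split primes for $\Q(\sqrt5)$.
\end{remark}

\section{Proving Theorems~\ref{thm:jac} and~\ref{thm:surf}}\label{sec:proofs}

The set of primes of potentially good reduction depends only on the $\Qbar$-isogeny class. So for $p\ne29$ it suffices to construct, for each $n\ge3$, one surface of the required type which has $\dim_{\F_p}\Sha[p]\ge n-2$ and fails to have potentially good reduction at $n$ primes. Letting $n$ grow then gives infinitely many $\Qbar$-isogeny classes for each $r$.

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
Suppose that $p=5$ or $7$, and take $f$ and $(J,H)$ from Proposition~\ref{prop:explicit}. Since the Galois group of $f$ is $A_5$ or $S_5$, Zarhin's theorem \cite{Zar} gives $\End_{\Qbar}(J)=\Z$. By Proposition~\ref{prop:selmer} and Lemma~\ref{lem:quintic}, some twist $J^d$ has $\dim\Sha(J^d/\Q)[p]\ge n-1$. It is the Jacobian of $y^2=df(x)$.

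Suppose that $p=11$, $19$ or $31$. By Proposition~\ref{prop:points} there is a pair $(J,H)$ which fails to have potentially good reduction at $2n$ primes $\ell\ne p$. Put $J'=J/H$ and $H'=J[\pp]/H$.

Composing the principal polarisation of $J$ with $\varpi$ gives a polarisation with kernel $J[\pp]$, in which $H$ is maximal isotropic. It descends to a principal polarisation of $J'$, and the action of $\OO$ also descends. An absolutely simple principally polarised abelian surface over $\Q$ is the Jacobian of a genus $2$ curve over $\Q$, by a theorem of Weil (see \cite{GGR}). So $J$, $J'$ and their quadratic twists are Jacobians.

Let $\ell$ be one of the $2n$ primes. The character group of the toric part of the semistable reduction of $J$ is a non-zero $\OO$-module, so it has rank one over $\OO$. Thus $J$ has potentially toric reduction, and is uniformised by a torus $T/\Q_\ell$. The Galois group acts on the characters of $T$ through a finite subgroup of $\OO^\times$, hence through $\{\pm1\}$. So a quadratic twist $T^\delta$ is split.

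The group $T^\delta[\pp]$ has order $p$ and embeds in $J^\delta[\pp]$. Either its image is $H^\delta$, or it maps onto $(H')^\delta$. By Lemma~\ref{lem:torus}, $\ell$ is favourable for $(J,H)$ or for $(J',H')$.

One of these two pairs therefore has $n$ favourable primes. By Proposition~\ref{prop:selmer} and Lemma~\ref{lem:rm}, the corresponding Jacobian has a quadratic twist with finite Mordell--Weil group, finite Tate--Shafarevich group, and $\dim\Sha[p]\ge n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
By Theorem~\ref{thm:jac} we may assume that $p\in\{13,17,23,29\}$. Take $(A,H)$ from Proposition~\ref{prop:explicit}, with $n=2$ if $p=29$ and with $n$ arbitrary otherwise. The surface $A$ is absolutely simple by \cite{Zar}. Rank is an isogeny invariant, so Proposition~\ref{prop:selmer} and Lemma~\ref{lem:quintic} give a twist with $\dim\Sha(A^d/\Q)[p]\ge n-1$.
\end{proof}

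\end{document}
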